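\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Norm}[1]{\Bigl\Vert#1\Bigr\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\state}[1]{\varphi[#1]}
\newcommand{\St}{\mathrm{St}}
\newcommand{\NC}{\mathit{NC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Mob}{M\ddot{o}b}

\newtheorem*{Main}{Main Theorem}
\newtheorem{Lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}[Defn]{Notation}

\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Ex}[Remark]{Example}

\title{Free stochastic measures via random colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L54; Secondary 60G, 60H}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Anshelevich's theorem that in a partition-dependent free stochastic measure, each inner class contributes a free cumulant and each outer class a diagonal measure. The proof works directly in the operator norm, shows that all the limits involved exist, and gives the optimal rate of convergence.
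\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a process of bounded operators with freely independent increments. Write $X([0,1))^k$ as a $k$-fold integral, and sort the points of the cube according to which of their coordinates coincide. This produces one term for each partition $\pi$ of $\set{1, \ldots, k}$, formally
\[
\St_\pi = \int_{\set{s \in [0,1)^k \,:\; s_i = s_j \,\Leftrightarrow\, i \stackrel{\pi}{\sim} j}} dX(s_1) \cdots dX(s_k).
\]
The partition with one class gives the diagonal measure $\Delta_k$, and the partition into singletons gives the off-diagonal integral $\psi$. Rota and Wallstrom \cite{RW97} studied these objects for classical processes, where commutativity makes $\St_\pi$ the off-diagonal integral of the diagonal measures of the classes of $\pi$. Anshelevich introduced the free versions in \cite{Ans00}, and found the corresponding formula in \cite{Ans02}. If $\pi$ is noncrossing, only its outer classes are integrated, and each inner class is replaced by a free cumulant $r_n$ of the process. For instance, $\pi = ((1,3)(2)(4))$ gives $\St_\pi = r_1 \, \psi(\Delta_2, \Delta_1)$.

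The proof in \cite{Ans02} starts from a model of the free Poisson process, and transfers convergence to other processes by comparing moments of all orders. It then removes the inner classes by a cancellation in every $L^{2n}$-norm, and finishes with M\"{o}bius inversion through the product measures. It depends on the vanishing of $\St_\pi$ for crossing $\pi$, proved in \cite{Ans00} with the help of a partition count from \cite{BS98}. A shorter derivation, by a computation on Fock space, appears in \cite{Ans04}. It treats a single process and gives convergence only in $L^2$.

Here we prove the full theorem, for tuples of processes, arbitrary subdivisions and the operator norm, without any of these steps. What makes the Riemann sums for $\St_\pi$ awkward is that different classes must receive different indices. We remove this constraint by coloring the indices at random, with one color for each class. In the example above, with increments $X_i$,
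\[
\sum_{i,j,l \text{ distinct}} X_i X_j X_i X_l
= 27 \, \E \Bigl[ \sum_{i \text{ red}} X_i \Bigl( \sum_{j \text{ green}} X_j \Bigr) X_i \sum_{l \text{ blue}} X_l \Bigr].
\]
For a fixed coloring, the green sum is a single operator, free from all the red increments. An elementary norm estimate replaces it by its trace, and averaging over the colorings gives the formula. The same argument works for every noncrossing partition. It also yields a rate of convergence, and does not require stationarity.

The tools have well-known sources. Random splitting of the index set is the standard device of decoupling; see \cite{BT87,dlPG99}. The projections in Lemma~\ref{lem:proj} are those used to prove Voiculescu's inequality for sums of free variables and its extensions \cite{Voi98,Jun05,RX06,JPX07}, and Lemma~\ref{lem:est}(a) is a form of that inequality. Lemma~\ref{lem:est}(b) is a quantitative version of the rule $\sum_i X_i Z X_i \to \state{Z} \Delta_2$ from \cite{BS98} and \cite{Ans00}. The idea of centering the operators in the gaps of an outer class is used in \cite{Ans02} for the free Poisson process. Identity~\eqref{eq:KS} is the one behind the Kailath--Segall formulas of \cite{RW97,Ans00}. We prove all of these statements in the form in which they are needed.

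\section{Preliminaries}

We keep the terminology of \cite{Ans02}. The only results taken from elsewhere are the textbook facts recalled in this section, for which see \cite{NS06}.

\subsection{Notation}

Let $\mc{A}$ be a von Neumann algebra with a faithful normal tracial state $\varphi$, and put $\norm{a}_2 = \state{a^\ast a}^{1/2} = \norm{a^\ast}_2$. All subalgebras are unital. Since $\varphi$ is faithful, each $C^\ast$-subalgebra $\mc{B}$ is represented isometrically on $L^2(\mc{B}, \varphi)$ by left multiplication.

We write $[n] = \set{1, \ldots, n}$. Intervals are nonempty and of the form $[a,b)$. A subdivision $\mc{S} = (I_1, \ldots, I_N)$ of an interval has mesh $\delta(\mc{S}) = \max_i \abs{I_i}$. For an interval $I \subset [0,1)$, the norm
\[
\norm{a}_I = \max \Bigl( \norm{a}, \; \abs{I}^{-1/2} \norm{a}_2, \; \abs{I}^{-1} \abs{\state{a}} \Bigr)
\]
compares $a$ with a typical increment over $I$. For fixed $I$ it is equivalent to the operator norm. From $\norm{ab}_2 \leq \norm{a} \norm{b}_2$ and $\abs{\state{ab}} \leq \norm{a}_2 \norm{b}_2$ we get
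\begin{equation}
\label{eq:mult}
\norm{ab}_I \leq \norm{a}_I \norm{b}_I.
\end{equation}

\subsection{Partitions}

A partition of a finite set $B$ of integers is \emph{noncrossing} if there are no $a < b < c < d$ with $a, c$ in one class and $b, d$ in another. These partitions form a lattice $\NC(B)$, and $\NC(k) = \NC([k])$. The partition into singletons is $\hat{0}$, and the one with a single class is $\hat{1}$. A class of a noncrossing partition is \emph{inner} if it lies between two points of another class, and \emph{outer} otherwise. Outer classes are always listed, and products over them taken, from left to right.

\subsection{Free cumulants}

Let $\mc{B}_1, \ldots, \mc{B}_N$ be $\ast$-subalgebras of $\mc{A}$. A \emph{reduced word} is a product $a_1 \cdots a_n$ with $n \geq 1$, $a_l \in \mc{B}_{i_l}$, $\state{a_l} = 0$ and $i_l \neq i_{l+1}$. Together with $1$, the reduced words span the algebra generated by the $\mc{B}_i$. The subalgebras are \emph{free} if $\varphi$ vanishes on all reduced words. Freeness is preserved by taking norm closures and by merging disjoint groups of subalgebras. If $a_1, \ldots, a_n$ lie in pairwise different members of a free family, then $\state{a_1 \cdots a_n} = \state{a_1} \cdots \state{a_n}$.

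For a tuple $\mb{A} = (A_1, \ldots, A_k)$ and a nonempty $B \subset [k]$, the \emph{free cumulant} of the entries indexed by $B$ is
\begin{equation}
\label{eq:cum}
R(B; \mb{A}) = \sum_{\sigma \in \NC(B)} \Mob(\sigma, \hat{1}) \prod_{V \in \sigma} \varphi \Bigl[ \prod_{j \in V} A_j \Bigr].
\end{equation}
Here $\Mob$ is the M\"{o}bius function of $\NC(B)$, so $\Mob(\hat{1}, \hat{1}) = 1$, and operators are multiplied in increasing order of their indices. Cumulants are multilinear. A cumulant vanishes if each of its arguments is taken from a member of a free family and at least two different members occur.

\begin{Defn}
A \emph{free stochastic measure} is an additive map $I \mapsto X(I)$ from intervals to self-adjoint elements of $\mc{A}$, with free values on disjoint intervals, such that $X(I)$ has distribution $\mu_{\abs{I}}$ for a compactly supported free convolution semigroup $(\mu_t)$. In particular, $X(I)$ has mean $r_1 \abs{I}$ and variance $r_2 \abs{I}$, for constants $r_1, r_2$.

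A tuple $\mb{X} = (X^{(1)}, \ldots, X^{(k)})$ of such measures is \emph{consistent} if
\begin{enumerate}
\item for disjoint intervals $I_1, \ldots, I_n$, the $n$ sets $\set{X^{(1)}(I_i), \ldots, X^{(k)}(I_i)}$ are free;
\item each joint moment of $X^{(1)}(I), \ldots, X^{(k)}(I)$ is a continuous function of $\abs{I}$ alone.
\end{enumerate}
\end{Defn}

\begin{Remark}
In \cite{Ans02} condition (1) is worded with one operator chosen for each interval. It is used there, from Lemma 1 on, in the joint form above, and the theorem needs this form. Indeed, let $X$ be a free Brownian motion and $U$ a unitary free from it, with $0 < \abs{\state{U}} < 1$. The tuple $(X, X, UXU^\ast, UXU^\ast)$ satisfies (2) and the one-operator version of (1). But for $\pi = ((1,4)(2,3))$, the two sides of \eqref{eq:main} below would have traces $\abs{\state{U}}^2$ and $\abs{\state{U}}^4$.
\end{Remark}

Fix a consistent tuple $\mb{X}$. We work on $[0,1)$; the case of $[0,t)$ follows by rescaling time. Let $\mc{A}_I$ be the $C^\ast$-algebra generated by all $X^{(j)}(J)$ with $J \subset I$. Any finitely many of these generators are sums of increments over the intervals of a single subdivision of $I$. Hence, by condition (1),
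\begin{equation}
\label{eq:free}
\text{the algebras $\mc{A}_I$ increase with $I$, and are free for disjoint intervals.}
\end{equation}
Diagonal measures need not be self-adjoint, so we make the main definitions for a larger class.

\begin{Defn}
A \emph{regular measure} is an additive map $I \mapsto Y(I) \in \mc{A}_I$ on the intervals of $[0,1)$ such that $\sup_I \norm{Y(I)}_I < \infty$. For a tuple $\mb{Y} = (Y^{(1)}, \ldots, Y^{(k)})$ of regular measures, $\pi \in \NC(k)$, and a subdivision $\mc{S} = (I_1, \ldots, I_N)$ of $[0,1)$, put
\[
\St_\pi(\mb{Y}, \mc{S}) = \sum_{\substack{v \in [N]^k \\ v_i = v_j \,\Leftrightarrow\, i \stackrel{\pi}{\sim} j}} Y^{(1)}(I_{v_1}) \cdots Y^{(k)}(I_{v_k}),
\qquad
\St_\pi(\mb{Y}) = \lim_{\delta(\mc{S}) \to 0} \St_\pi(\mb{Y}, \mc{S}),
\]
and write $\psi$ for $\St_{\hat{0}}$. For a nonempty $B \subset [k]$, let $Y^B(I) = \prod_{j \in B} Y^{(j)}(I)$. The \emph{diagonal measure} $\Delta(B; \mb{Y})$, or $\Delta_B$ for short, is given by
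\[
\Delta_B(\mc{S}) = \sum_{i=1}^N Y^B(I_i),
\qquad
\Delta_B(I) = \lim_{\delta(\mc{S}) \to 0} \Delta_B(\mc{S}),
\]
where now $\mc{S}$ runs over the subdivisions of $I$. Finally, $\mb{Y}(I)$ is the tuple of values on $I$, and $R(B; \mb{Y}) = R(B; \mb{Y}([0,1)))$.
\end{Defn}

All limits are in the operator norm, and we do not assume that they exist.

\begin{Lemma}
\label{lem:reg}
Each component $X$ of $\mb{X}$ is a regular measure.
\end{Lemma}

\begin{proof}
We have $\state{X(I)} = r_1 \abs{I}$ and $\norm{X(I)}_2^2 = r_2 \abs{I} + r_1^2 \abs{I}^2$, so it remains to bound $\norm{X(I)}$. The operator $W = X([0,1)) - X(I)$ is free from $\mc{A}_I$, so $\state{b^\ast W a} = \state{W} \state{b^\ast a}$ for $a, b \in \mc{A}_I$. Thus the compression of $X([0,1))$ to $L^2(\mc{A}_I, \varphi)$ is $X(I) + \state{W}$, and $\norm{X(I)} \leq \norm{X([0,1))} + \abs{r_1}$.
\end{proof}

From now on, $O(\varepsilon)$ stands for an operator or a number of norm at most $K \varepsilon$. The constant $K$ may depend on the tuple of measures under discussion, but never on an interval, a subdivision or a coloring.

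\begin{Main}
Let $\mb{X}$ be a consistent $k$-tuple of free stochastic measures. Suppose that $\pi \in \NC(k)$ has outer classes $B_1, \ldots, B_{o(\pi)}$ and inner classes $C_1, \ldots, C_{i(\pi)}$. Then all the limits in the formula
\begin{equation}
\label{eq:main}
\St_\pi(\mb{X}) = \prod_{j=1}^{i(\pi)} R(C_j; \mb{X}) \cdot \psi \bigl( \Delta(B_1; \mb{X}), \ldots, \Delta(B_{o(\pi)}; \mb{X}) \bigr)
\end{equation}
exist, and the formula holds. Moreover, $\St_\pi(\mb{X}, \mc{S}) = \St_\pi(\mb{X}) + O(\delta(\mc{S})^{1/2})$.
\end{Main}

Apart from its last sentence, this is the Main Theorem of \cite{Ans02}.

\begin{Ex}
The exponent $1/2$ cannot be improved. Take a free Brownian motion and the uniform subdivision of mesh $\delta = 1/N$. Then $\sum_i X(I_i)^2$ has the free Poisson distribution with support $[(1 - \sqrt{\delta})^2, (1 + \sqrt{\delta})^2]$, so its distance from its limit $1$ is $2 \sqrt{\delta} + \delta$.
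\end{Ex}

\section{Proof of the theorem}

We begin by restating freeness in terms of projections.

\begin{Lemma}
\label{lem:proj}
Let $\mc{B}_1, \ldots, \mc{B}_N$ be free $C^\ast$-subalgebras of $\mc{A}$. For $G \subset [N]$, let $\mc{B}_G$ be the $C^\ast$-algebra generated by the $\mc{B}_i$ with $i \in G$. There are mutually orthogonal projections $P_1, \ldots, P_N$ on $L^2(\mc{B}_{[N]}, \varphi)$ such that, with $Q_i = 1 - P_i$,
\[
Q_i a Q_i = \state{a} Q_i \quad (a \in \mc{B}_i),
\qquad
P_i z P_i = \state{z} P_i \quad (z \in \mc{B}_{[N] \setminus \set{i}}).
\]
Consequently $\norm{a Q_i}, \norm{Q_i a} \leq \norm{a}_2$ and $\norm{P_i z} \leq \norm{z}_2$.
\end{Lemma}

\begin{proof}
Let $P_i$ project onto the closed span $H_i$ of the reduced words whose first letter is from $\mc{B}_i$. If reduced words $w, w'$ begin in different algebras, then $w^\ast w'$ is reduced. So $L^2(\mc{B}_{[N]}, \varphi) = \mathbb{C} 1 \oplus H_1 \oplus \cdots \oplus H_N$ is an orthogonal sum. By concatenation of words, a centered element of $\mc{B}_i$ maps $H_i^\perp$ into $H_i$, and a reduced word with no letter from $\mc{B}_i$ maps $H_i$ into $H_i^\perp$. The two identities follow by linearity and continuity. For the inequalities, apply them to $a^\ast a$, $a a^\ast$ and $z z^\ast$.
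\end{proof}

The next lemma contains all the norm estimates we need. They are homogeneous, and will be applied to elements that are bounded rather than normalized.

\begin{Lemma}
\label{lem:est}
Let $(I_1, \ldots, I_N)$ be a subdivision of $I$ with mesh $\delta$, let $\mc{B}_i = \mc{A}_{I_i}$, and let $G \subset [N]$. Suppose that $a_i, b_i, a_{i,0}, \ldots, a_{i,r} \in \mc{B}_i$ all have $\norm{\cdot}_{I_i} \leq 1$.
\begin{enumerate}
\item[(a)] $\norm{\sum_{i \in G} a_i}_I \leq 4$.
\item[(b)] If $z_1, \ldots, z_r \in \mc{B}_{[N] \setminus G}$ have operator norm at most $1$, then
\[
\Norm{\sum_{i \in G} a_{i,0} z_1 a_{i,1} \cdots z_r a_{i,r} - \prod_{l=1}^r \state{z_l} \sum_{i \in G} a_{i,0} a_{i,1} \cdots a_{i,r}} \leq r \, 2^{r+4} \sqrt{\delta}.
\]
\item[(c)] $\bigl\Vert \sum_{i \neq j} a_i b_j \bigr\Vert_I \leq 128 \abs{I}^{1/2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $E_i = P_i + \abs{I_i}^{1/2} Q_i$. This is an invertible positive contraction, and $\sum_i E_i^2 \leq \sum_i P_i + \abs{I} \leq 2$. By the Cauchy--Schwarz inequality, $\sum_i \norm{E_i \xi} \norm{E_i \eta} \leq 2 \norm{\xi} \norm{\eta}$ for all vectors $\xi, \eta$. So for arbitrary operators $W_i$,
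\begin{equation}
\label{eq:row}
\Norm{\sum_{i \in G} E_i W_i E_i} \leq 2 \max_i \norm{W_i}.
\end{equation}
If $a \in \mc{B}_i$ and $\norm{a}_{I_i} \leq 1$, then by Lemma~\ref{lem:proj} each of the four blocks of $\tilde{a} = E_i^{-1} a E_i^{-1}$ with respect to $P_i, Q_i$ has norm at most $1$. Thus
\begin{equation}
\label{eq:fact}
a = E_i \tilde{a} E_i, \qquad \norm{\tilde{a}} \leq 2.
\end{equation}

(a) By \eqref{eq:row} and \eqref{eq:fact}, the sum has operator norm at most $4$. Its trace has modulus at most $\abs{I}$. The centered parts of the $a_i$ are orthogonal, so the square of its $2$-norm is at most $\abs{I} + \abs{I}^2$.

(b) By \eqref{eq:fact}, the $i$th term of the first sum is
\[
E_i \bigl[ \tilde{a}_{i,0} (E_i z_1 E_i) \tilde{a}_{i,1} \cdots (E_i z_r E_i) \tilde{a}_{i,r} \bigr] E_i.
\]
Replacing every $E_i z_l E_i$ by $\state{z_l} E_i^2$ turns it into the $i$th term being subtracted. Now $z = z_l - \state{z_l}$ satisfies $\norm{z} \leq 2$ and $P_i z P_i = 0$, so
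\[
\norm{E_i z E_i} = \norm{(E_i - P_i) z E_i + P_i z (E_i - P_i)} \leq 4 \sqrt{\delta}.
\]
Hence each of the $r$ replacements changes the bracket by at most $2^{r+1} \cdot 4 \sqrt{\delta}$ in norm. Apply \eqref{eq:row}.

(c) Let $a = \sum_{i \in G} a_i$ and $b = \sum_{j \notin G} b_j$. Lemma~\ref{lem:proj}, applied to the free pair $\mc{B}_G$, $\mc{B}_{[N] \setminus G}$, gives a projection $P$ with
\[
\norm{ab} \leq \norm{a(1-P)} \norm{b} + \norm{a} \norm{P b} \leq \norm{a}_2 \norm{b} + \norm{a} \norm{b}_2.
\]
By freeness, $\norm{ab}_2 = \norm{a}_2 \norm{b}_2$ and $\state{ab} = \state{a} \state{b}$. Since $\norm{a}_I, \norm{b}_I \leq 4$, we obtain $\norm{ab}_I \leq 32 \abs{I}^{1/2}$. If $G$ is chosen uniformly at random among the subsets of $[N]$, then $\sum_{i \neq j} a_i b_j = 4 \, \E[ab]$.
\end{proof}

In the remaining lemmas, $\mb{Y}$ is an arbitrary $k$-tuple of regular measures.

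\begin{Lemma}
\label{lem:diag}
For each nonempty $B \subset [k]$, the diagonal measure $\Delta_B$ exists and is regular. Moreover,
\[
\norm{\Delta_B(I) - Y^B(I)}_I = O(\abs{I}^{1/2})
\qquad \text{and} \qquad
\state{\Delta_B([0,1))} = R(B; \mb{Y}).
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:mult}, $\norm{Y^V(I)}_I = O(1)$ for every nonempty $V \subset [k]$. We claim that for every subdivision $\mc{S} = (I_1, \ldots, I_N)$ of every interval $I$,
\begin{equation}
\label{eq:local}
\norm{\Delta_B(\mc{S}) - Y^B(I)}_I = O(\abs{I}^{1/2}).
\end{equation}
If $\abs{B} = 1$, the difference is zero. Otherwise let $u = \max B$ and $B' = B \setminus \set{u}$. Then
\[
\Delta_B(\mc{S}) - Y^B(I)
= \bigl( \Delta_{B'}(\mc{S}) - Y^{B'}(I) \bigr) Y^{(u)}(I) - \sum_{i \neq j} Y^{B'}(I_i) Y^{(u)}(I_j),
\]
and \eqref{eq:local} follows by induction on $\abs{B}$ from \eqref{eq:mult} and Lemma~\ref{lem:est}(c).

Suppose that $\mc{T}$ refines $\mc{S}$. Apply \eqref{eq:local} on each $I_i$, and add the results using Lemma~\ref{lem:est}(a). This gives $\Delta_B(\mc{T}) - \Delta_B(\mc{S}) = O(\delta(\mc{S})^{1/2})$. Any two subdivisions have a common refinement, so the limit $\Delta_B(I) \in \mc{A}_I$ exists. It is additive in $I$, because subdivisions of adjacent intervals can be concatenated. Passing to the limit in \eqref{eq:local} gives the stated estimate, and hence regularity.

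Finally, let $\mc{S}$ subdivide $[0,1)$. Mixed cumulants vanish, and each factor $\state{Y^V(I_i)}$ in \eqref{eq:cum} is $O(\abs{I_i})$. Therefore
\begin{align*}
R(B; \mb{Y}) = \sum_i R(B; \mb{Y}(I_i))
&= \sum_i \bigl( \state{Y^B(I_i)} + O(\abs{I_i}^2) \bigr) \\
&= \state{\Delta_B(\mc{S})} + O(\delta(\mc{S})),
\end{align*}
and we let $\delta(\mc{S}) \to 0$.
\end{proof}

\begin{Notation}
Fix $\pi \in \NC(k)$, regarded as a set of classes, and a subdivision $\mc{S} = (I_1, \ldots, I_N)$ of $[0,1)$ with mesh $\delta$. Let $V(j)$ be the class containing $j$. A \emph{coloring} is any map $c: [N] \to \pi$. Given a coloring, a class $V \in \pi$ and a set of classes $\rho \subset \pi$, put
\[
D_V = \sum_{i : \, c(i) = V} \Delta_V(I_i),
\qquad
T_\rho = \sum_{v} \prod_{j \in \bigcup \rho} Y^{(j)}(I_{v(V(j))}).
\]
The second sum is over all maps $v: \rho \to [N]$ that give each class an index of its own color, that is, $c \circ v = \mathrm{id}_\rho$. In particular $T_\emptyset = 1$. Note that $\rho$ is a noncrossing partition of $\bigcup \rho$, with its own inner and outer classes.
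\end{Notation}

\begin{Lemma}
\label{lem:color}
For every coloring and every $\rho \subset \pi$,
\begin{equation}
\label{eq:T}
T_\rho = \prod_{C \text{ inner in } \rho} \state{D_C} \prod_{B \text{ outer in } \rho} D_B + O(\sqrt{\delta}).
\end{equation}
\end{Lemma}

\begin{proof}
The operators $D_V$ are $O(1)$ by Lemmas~\ref{lem:diag} and~\ref{lem:est}(a). They are free, since they involve different colors. So \eqref{eq:T} implies
\begin{equation}
\label{eq:trace}
T_\rho = O(1), \qquad \state{T_\rho} = \prod_{V \in \rho} \state{D_V} + O(\sqrt{\delta}).
\end{equation}

We prove \eqref{eq:T} by induction on $\abs{\rho}$, the case $\rho = \emptyset$ being trivial. Let $B = \set{u_0 < \cdots < u_r}$ be the class containing the leftmost point of $\bigcup \rho$. Since $\rho$ is noncrossing, its other classes fall into families $\rho_1, \ldots, \rho_r, \rho'$, possibly empty, where $\rho_l$ lies between $u_{l-1}$ and $u_l$, and $\rho'$ lies to the right of $u_r$. The indices of different classes in $T_\rho$ vary independently, so
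\[
T_\rho = \Bigl( \sum_{i : \, c(i) = B} Y^{(u_0)}(I_i) \, T_{\rho_1} \, Y^{(u_1)}(I_i) \cdots T_{\rho_r} \, Y^{(u_r)}(I_i) \Bigr) T_{\rho'}.
\]
By induction, $T_{\rho_1}, \ldots, T_{\rho_r}, T_{\rho'}$ are $O(1)$, and none of them involves the color $B$. Lemma~\ref{lem:est}(b) with $G = c^{-1}(B)$ therefore gives
\[
T_\rho = \prod_{l=1}^r \state{T_{\rho_l}} \cdot \Bigl( \sum_{i : \, c(i) = B} Y^B(I_i) \Bigr) T_{\rho'} + O(\sqrt{\delta}).
\]
The sum in parentheses is $D_B + O(\sqrt{\delta})$, by Lemmas~\ref{lem:diag} and~\ref{lem:est}(a). Substitute \eqref{eq:trace} for each $\rho_l$ and \eqref{eq:T} for $\rho'$. The result is \eqref{eq:T} for $\rho$, because the outer classes of $\rho$ are exactly $B$ and the outer classes of $\rho'$.
\end{proof}

\begin{Lemma}
\label{lem:avg}
If $\pi$ has outer classes $B_1, \ldots, B_o$, then
\[
\St_\pi(\mb{Y}, \mc{S}) = \prod_{C \text{ inner in } \pi} R(C; \mb{Y}) \cdot \psi \bigl( (\Delta_{B_1}, \ldots, \Delta_{B_o}), \mc{S} \bigr) + O(\sqrt{\delta}).
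\]
\end{Lemma}

\begin{proof}
Let $m = \abs{\pi}$, and choose the colors $c(1), \ldots, c(N)$ independently and uniformly at random. A given map $v: \rho \to [N]$ satisfies $c \circ v = \mathrm{id}_\rho$ with probability $m^{-\abs{\rho}}$ if it is injective, and with probability $0$ otherwise. Hence
\[
\St_\pi(\mb{Y}, \mc{S}) = m^m \, \E[T_\pi],
\qquad
\psi \bigl( (\Delta_{B_1}, \ldots, \Delta_{B_o}), \mc{S} \bigr) = m^o \, \E[D_{B_1} \cdots D_{B_o}].
\]
By the first identity and Lemma~\ref{lem:color},
\[
\St_\pi(\mb{Y}, \mc{S}) = \E \Bigl[ \prod_{C \text{ inner in } \pi} \bigl( m \, \state{D_C} \bigr) \cdot m^o D_{B_1} \cdots D_{B_o} \Bigr] + O(\sqrt{\delta}).
\]
The scalar $m \, \state{D_C} = \sum_i m \, \mathbf{1}_{\set{c(i) = C}} \, \state{\Delta_C(I_i)}$ is a sum of independent random variables. By Lemma~\ref{lem:diag}, its mean is $R(C; \mb{Y})$ and its variance is $O(\sum_i \abs{I_i}^2) = O(\delta)$. So $\E \abs{m \, \state{D_C} - R(C; \mb{Y})} = O(\sqrt{\delta})$. All factors under the expectation are $O(1)$, so we may replace each $m \, \state{D_C}$ by $R(C; \mb{Y})$ at a cost of $O(\sqrt{\delta})$. The second identity finishes the proof.
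\end{proof}

\begin{proof}[Proof of the Main Theorem]
We first show, by induction on $n$, that for every $n$-tuple $\mb{Y}$ of regular measures, $\psi(\mb{Y}, \mc{S})$ converges with error $O(\delta(\mc{S})^{1/2})$. For $n = 1$ it equals $Y^{(1)}([0,1))$. For $n > 1$, let $\pi_j \in \NC(n)$ consist of the class $\set{1, j}$ and singletons. If $v_2, \ldots, v_n$ are distinct, then $v_1$ equals at most one of them, so
\begin{equation}
\label{eq:KS}
\psi(\mb{Y}, \mc{S}) = Y^{(1)}([0,1)) \, \psi \bigl( (Y^{(2)}, \ldots, Y^{(n)}), \mc{S} \bigr) - \sum_{j=2}^n \St_{\pi_j}(\mb{Y}, \mc{S}).
\end{equation}
Each $\pi_j$ has fewer than $n$ outer classes, and their diagonal measures are regular by Lemma~\ref{lem:diag}. By Lemma~\ref{lem:avg} and the induction hypothesis, every term on the right converges with error $O(\delta(\mc{S})^{1/2})$. This completes the induction.

By Lemmas~\ref{lem:reg} and~\ref{lem:diag}, the measures $\Delta(B_j; \mb{X})$ exist and are regular, so this convergence applies to them. Lemma~\ref{lem:avg} with $\mb{Y} = \mb{X}$ now shows that $\St_\pi(\mb{X}, \mc{S})$ differs from the right-hand side of \eqref{eq:main} by $O(\delta(\mc{S})^{1/2})$.
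\end{proof}

\begin{Remark}[Nonstationary processes]
Condition (2) in the definition of consistency was never used, and the distributions of the individual components entered only through Lemma~\ref{lem:reg}. The theorem therefore holds, with the same proof, for any tuple of regular measures over any family of $C^\ast$-subalgebras satisfying \eqref{eq:free}. The measures need be neither stationary nor self-adjoint.
\end{Remark}

\end{document}
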